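# AN EXACT CRITERION FOR CHAOS IN BRANCHING PROCESSES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The entropy index, proposed by Cao and Hwa as a sign of chaos in particle production, is determined analytically. In its original form it has the same asymptotic value, $q-1$, for gluon branching and for their Abelian $\chi$ model. When built from the momentum moments of an event, it vanishes identically in the $\chi$ model, while in the QCD shower it is positive exactly when the order $q$ exceeds a critical value. The index and the exponents of all positive event moments are obtained in closed form, with or without quarks and for running or fixed coupling. They are unaffected by independent hadronization or particle loss.

Classical Yang-Mills fields are chaotic [1], and Lyapunov exponents have lately been studied for high-energy QCD evolution as well [2]. A parton shower, however, offers no obvious trajectory to which such an exponent could be attached. Cao and Hwa [3, 4] proposed to measure instead how a moment of the final state fluctuates from event to event, and summarized the fluctuation by an entropy index. Their simulations gave a larger index for gluon branching than for an Abelian cascade, the $\chi$ model, suggesting that only the former is chaotic. They left open how large the index must be, and a later search for an onset of chaos as a function of the coupling found none [5]. The method, known as erraticity [6], was then found to be dominated by counting statistics at low multiplicity [7]. Less noisy variants have been proposed [8] and noise-free cascades simulated [9], but to our knowledge the index of a parton shower has never been derived. In this paper we derive it, and replace the comparison of two small numbers by a proof that one is zero and the other positive.

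The mechanism we shall find has well-known relatives. A threshold beyond which averages are carried by rare realizations occurs in multiplicative cascades, branching random walks and polymers on trees [10], and in homogeneous fragmentation [11]. In multiparticle physics it was discussed as a nonthermal phase transition [12]. The piecewise form of our exponents is that of the random energy model and the branching random walk [13]. The observable we use is a weighted energy fraction, whose nonlinear evolution and first two moments were studied in [14]. What is added here is the solution, for moments of every positive order, of the shower itself, with its running coupling, cutoff, loss of virtuality and several species. We also find the limit of the original index.

We consider the two processes of [3]. Both start from one parton of virtuality $Q^2$ and stop at $Q_0^2$, and we put $\epsilon=Q_0^2/Q^2$. When a parton of virtuality $t$ and momentum fraction $x$ branches, its daughters receive fractions $zx$ and $(1-z)x$ and start at virtualities $zt$ and $(1-z)t$. In the $\chi$ model every parton with $t>Q_0^2$ branches at once, with $z$ drawn from the density $6z(1-z)$, so that $t=xQ^2$ throughout.

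In a shower, $\ell=\ln(t/Q_0^2)$ decreases continuously along each line until the line branches or reaches $\ell=0$. In an interval $d\ell$, species $i$ turns into $j$ and $k$ with probability

$$a(\ell)\,K^i_{jk}(z)\,dz\,d\ell ,\qquad z\in I_\ell=[e^{-\ell},1-e^{-\ell}] , \tag{1}$$

where $I_\ell$ is empty for $\ell<\ln2$. The coupling $a=\alpha_s/2\pi$ is either fixed or runs as $b/(\ell+\ell_0)$, with $b=6/(33-2N_f)$ and $\ell_0=\ln(Q_0^2/\Lambda^2)>0$. We allow any finite set of species, each of which can branch and can descend from every other, and any continuous kernels with

$$0\le K^i_{jk}(z)\le C\left[1+\frac{\delta_{ik}}{z}+\frac{\delta_{ij}}{1-z}\right]. \tag{2}$$

This includes QCD with quarks. For gluons alone the Altarelli-Parisi normalization is

$$K=\tfrac12P,\qquad P(z)=6\left[\frac{1-z}{z}+\frac{z}{1-z}+z(1-z)\right]. \tag{3}$$

Below, $f\asymp g$ means that $f/g$ lies between two positive constants. Constants may depend on the model and on the orders of the moments, but not on the variable that tends to infinity.

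Let us first examine the index as defined in [3]. The final partons in a window $[x_-,x_+]$ are sorted into $M$ bins of equal mean occupancy. For an integer $q\ge2$, an event with $n$ partons in the window, $n_j$ of them in bin $j$, is assigned

$$F_q=M^{q-1}n^{-q}\sum_j n_j(n_j-1)\cdots(n_j-q+1), \tag{4}$$

or zero if $n=0$. The index $\mu_q^F$ is the slope at $p=1$ of the exponent with which $\langle F_q^p\rangle/\langle F_q\rangle^p$ grows with $M$. Suppose that $x_->0$, that the inclusive density lies between positive constants on the window, and that $(q+1)\max(x_-,\epsilon)<1$. *Then, at fixed $Q$ and for every $p>0$, the pure gluon shower and the $\chi$ model both satisfy*

$$\langle F_q^p\rangle/\langle F_q\rangle^p\asymp M^{(q-1)(p-1)}\quad(M\to\infty),\qquad \mu_q^F=q-1 . \tag{5}$$

To prove this, note that momentum conservation gives $n\le1/x_-$. Hence $M^{1-q}F_q$ is either zero or lies in $[x_-^q,1]$. The ratio in (5) is therefore $\asymp\pi_M^{1-p}$, where $\pi_M$ is the probability that some bin holds at least $q$ partons. The bins have widths $\asymp1/M$, and we must show that $\pi_M\asymp M^{1-q}$.

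Final partons have $x\le\epsilon$ in the $\chi$ model and $x\ge\epsilon$ in the shower, and the same is true of the window. For $x$ slightly above $x_-$, our assumptions therefore allow one line to emit, in succession, $q$ daughters of fraction near $x$ that do not branch. The joint density of their fractions is bounded below near $(x,\dots,x)$. This gives $\asymp M$ disjoint events, one per bin, each of probability at least a constant times $M^{-q}$.

For the upper bound, mark $q$ final lines. The paths leading to them separate at $q-1$ vertices. At each of these, choose one marked line on either side. The ratio of their momenta is $z/(1-z)$ times a function of the $z$'s at later vertices. If the marked lines share a bin, this ratio is $1+O(1/M)$, which confines $z$ to an interval of length $O(1/M)$. Integrating over these $q-1$ variables, earliest first, gives a factor $O(M^{1-q})$.

It remains to sum over markings. The shower has at most $1/\epsilon$ final partons, hence finitely many trees, and on each the $z$'s have a bounded joint density. In the $\chi$ model we may draw the $z$'s independently on the infinite binary tree. At most $2^{q(d+1)}$ markings have a longest path of $d$ vertices. The fractions at the nonseparating vertices of that path must have a product of at least $x_-$. By Markov's inequality this has probability at most $x_-^{-s}\langle z^s\rangle^{d-q+1}$ for any $s>0$. The sum over $d$ converges once $\langle z^s\rangle<2^{-q}$, and (5) follows.

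At high resolution, then, the original index counts accidental coincidences in a bin, in line with the numerical findings of [7]. To remove this effect we let the branching itself supply the partition. For real $q>1$ define

$$Z_q=\sum_\nu x_\nu^q,\qquad \Phi=\frac{Z_q}{\langle Z_q\rangle},\qquad C_{p,q}=\langle\Phi^p\rangle,\qquad \Sigma_q=\langle\Phi\ln\Phi\rangle , \tag{6}$$

where the sum runs over the final particles. This is the probability moment used for model cascades in [7, 9], with momentum fractions as the probabilities. The resolution is now increased by raising $Q$. We measure it by $R=e^\tau$, evaluated at $\ell=\ln(1/\epsilon)$, where

$$\tau(\ell)=\ln(1+\ell/\ell_0)\quad\text{(running)},\qquad \tau(\ell)=\ell\quad\text{(fixed)}. \tag{7}$$

Thus $R$ is $\alpha_s(Q_0^2)/\alpha_s(Q^2)$ or $Q^2/Q_0^2$, and in both cases $a/\tau'$ is constant. As in [3] we write

$$C_{p,q}=R^{\psi_q(p)+o(1)},\qquad \mu_q=\psi_q'(1). \tag{8}$$

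We also allow for hadronization and particle loss. Each final parton may be replaced independently by finitely many particles carrying fractions $\zeta_1,\zeta_2,\dots$ of its momentum, with $\sum\zeta\le1$. The law of this step may depend on the species only, and must leave at least one particle with positive probability.

*In the $\chi$ model, for all $q>1$ and $p>0$,*

$$C_{p,q}=1+O(\epsilon),\qquad \Sigma_q=O(\epsilon), \tag{9}$$

*so that $\psi_q(p)=0$ and $\mu_q=0$ for either choice of $R$.*

We use the tagged-line method of fragmentation theory [11, 15], first for partons. Follow the line that chooses each daughter with probability equal to its share of the momentum. Then $\langle Z_q\rangle$ is the mean of $x^{q-1}$ at the end of this line. Each step has density $12z^2(1-z)$, with moments $12/[(s+3)(s+4)]$. So $-\ln z$ is the sum of two independent exponential stages, of rates 3 and 4. At the level $\ln(1/x)=\ln(1/\epsilon)$ this alternating process is in its first stage with probability $(4+3\epsilon^7)/7$. Averaging over the unfinished stages gives, for all $q\ge0$,

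$$\langle Z_q\rangle=\frac{12\,[\,q+6-(q-1)\epsilon^7\,]}{7(q+2)(q+3)}\;\epsilon^{q-1}. \tag{10}$$

For $q>1$ put $U=\epsilon^{1-q}Z_q\le1$. By (10), a parton at $x>\epsilon$ contributes on average $c_qx+O(\epsilon)$ to $U$, where $c_q$ is a constant. The same is trivially true for $x\le\epsilon$. Now reveal the vertices one at a time. The term $c_qx$ is conserved at each vertex, so the conditional mean of $U$ is a martingale with increments $O(\epsilon)$. By (10) at $q=0$, the mean number of vertices is $O(1/\epsilon)$. Hence ${\rm Var}\,\Phi=O(\epsilon)$.

Hadronization multiplies the mean by a constant and adds $O(\langle Z_{2q}\rangle/\langle Z_q\rangle^2)=O(\epsilon)$ to ${\rm Var}\,\Phi$. Since $\Phi$ is uniformly bounded, both $\Phi^p-1-p(\Phi-1)$ and $\Phi\ln\Phi-\Phi+1$ are $O((\Phi-1)^2)$. This proves (9).

For the shower we need the matrix $T(s)$ of anomalous dimensions, defined for $s>0$ by

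$$(T(s)v)_i=\sum_{jk}\int_0^1dz\,K^i_{jk}(z)\left[z^sv_j+(1-z)^sv_k-v_i\right]. \tag{11}$$

The integral converges by (2). The matrix is irreducible, with nonnegative off-diagonal entries. By the Perron-Frobenius theorem its leading eigenvalue $\gamma(s)$ is real and simple, hence analytic, and has a positive eigenvector $v(s)$. Momentum conservation gives $\gamma(1)=0$. The entries of $T'$ are nonpositive and not all zero, so $\gamma'<0$. Moreover $\gamma(s)\ge T_{ii}(s)\ge-C\ln(1+s)$ for $s\ge1$. Set

$$\Gamma(q)=b\,\gamma(q)\quad\text{(running)},\qquad \Gamma(q)=a\,\gamma(s),\ \ s-a\gamma(s)=q\quad\text{(fixed)}, \tag{12}$$

and $\lambda(q)=\Gamma(q)/q$. The equation for $s$ has the form familiar from [16]. It has a unique positive solution for $q\ge0$, and $1<s<q$ when $q>1$. We shall see that $\lambda$ has a unique minimum on $(1,\infty)$, at a point $q_c$.

Our main result is the following, where $[y]_+=\max(y,0)$. *For every shower described above, every initial species, and all $q>1$ and $p>0$,*

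$$\psi_q(p)=\begin{cases}[\,\Gamma(pq)-p\,\Gamma(q)\,]_+ , & p\ge1,\\[3pt] pq\,[\,\lambda(r)-\lambda(q)\,], & p<1,\end{cases} \tag{13}$$

*where $r$ is the point of $[pq,q]$ nearest to $q_c$. In particular*

$$\mu_q=\lim_{Q\to\infty}\frac{\Sigma_q}{\ln R}=[\,q\,\Gamma'(q)-\Gamma(q)\,]_+ , \tag{14}$$

*which is positive if and only if $q>q_c$. For $q<q_c$, $\Sigma_q$ is bounded. The sharper law $C_{p,q}\asymp R^{\psi_q(p)}$ holds except possibly when $p>1$ and $\lambda(pq)=\lambda(q)$, or $p<1$ and $pq\le q_c\le q$.*

The proof treats in turn the mean, the moments with $p>1$, and those with $p<1$. Let $m_{q,i}(\ell)$ be $\langle Z_q\rangle$ for a shower started by species $i$ at $\ell$, and put $\ell_1=\ell+\ln z$, $\ell_2=\ell+\ln(1-z)$. Conditioning on the first vertex gives $m_q'=a\,\mathcal B_qm_q$ with $m_q(0)>0$, where

$$(\mathcal B_qf)_i(\ell)=\sum_{jk}\int_{I_\ell}dz\,K^i_{jk}(z)\left[z^qf_j(\ell_1)+(1-z)^qf_k(\ell_2)-f_i(\ell)\right]. \tag{15}$$

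This equation obeys a comparison principle: if $f(0)\ge0$ and $f'\ge a\mathcal B_qf$, then $f\ge0$. Indeed, $e^{\ell_1}$ and $e^{\ell_2}$ are at most $e^\ell-1$. If $f\ge0$ for $e^\ell\le N$, then $f_i'\ge-\omega_if_i$ for $e^\ell\le N+1$, where $\omega_i$ is the finite branching rate. So $f\ge0$ there too, and induction on $N$ applies. We also note that, because $\ell_1,\ell_2<\ell$,

$$\mathcal B_q(wf)\le w\,\mathcal B_qf \tag{16}$$

for $f\ge0$ and any increasing scalar function $w$. The inequality is reversed for decreasing $w$.

Take the trial function $f=v\,e^{\Gamma(q)\tau}$, with $v=v(q)$ for running and $v=v(s)$ for fixed coupling. We claim that

$$|f'-a\mathcal B_qf|\le\eta(\ell)f,\qquad \int_0^\infty\eta\,d\ell<\infty . \tag{17}$$

For fixed coupling, $z^qf_j(\ell_1)=z^sf_j(\ell)$. The only error is then the part of (11) outside $I_\ell$, which is $O(e^{-\ell\min(s,1)})$.

For running coupling the cutoff error is $O(e^{-\ell})$, and there is also an error from the shifted arguments. With $\xi=-\ln z\le\ell$ we have $e^{\tau(\ell)-\tau(\ell_1)}\le1+\xi/\ell_0$ and $\tau(\ell)-\tau(\ell_1)\le\xi(1+\xi/\ell_0)/(\ell+\ell_0)$. It follows that

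$$0\le\frac{f_j(\ell_1)}{f_j(\ell)}-1\le\frac{|\Gamma|\,\xi\,(1+\xi/\ell_0)^{1+|\Gamma|}}{\ell+\ell_0}. \tag{18}$$

The numerator is integrable against $z^qK\,dz$, since $\xi$ cancels the pole at $z=1$. The second daughter is treated alike. Including the factor $a$, we get $\eta=O((\ell+\ell_0)^{-2})$, which proves (17).

By (16) and (17), $f\exp(\int_0^\ell\eta)$ is a supersolution and $f\exp(-\int_0^\ell\eta)$ a subsolution. Comparing constant multiples of them with $m_q$ yields

$$\langle Z_q\rangle\asymp R^{\Gamma(q)} . \tag{19}$$

Since $\ln\langle Z_q\rangle$ is convex in $q$, so is $\Gamma$. It is also analytic, zero at $q=1$, negative beyond, and bounded below by $-C\ln(1+q)$. It is therefore not affine, and so is strictly convex. Thus $q^2\lambda'=q\Gamma'-\Gamma$ is strictly increasing. As $\lambda$ vanishes at 1 and at infinity and is negative between, it strictly decreases up to a unique $q_c$ and strictly increases afterwards.

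We turn to $p>1$. The inequalities $\langle Z_q^p\rangle\ge\langle Z_q\rangle^p$ and $Z_q^p\ge Z_{pq}$, together with (19), give the lower bound in (13) up to a constant factor. For the upper bound, call $\theta$ admissible for $p$ if

$$\langle Z_q^p\rangle^{1/p}\le Ce^{\theta\tau(\ell)}\quad\text{for all species and all }\ell . \tag{20}$$

Suppose that $\theta\ge\Gamma(q)$ is admissible for $p-\frac12$, and hence for $\frac12$. Given the first vertex, $Z_q=A+B$, where $A=z^qZ_q^{(1)}$ and $B=(1-z)^qZ_q^{(2)}$ are independent. Applying the mean value theorem to the smaller of the two gives

$$(A+B)^p\le A^p+B^p+p\,2^{p-1}\left(A^{p-1/2}B^{1/2}+A^{1/2}B^{p-1/2}\right). \tag{21}$$

Furthermore $z^qe^{\theta\tau(\ell_1)}\le Cz\,e^{\theta\tau(\ell)}$. For fixed coupling this holds because $q+\theta\ge s>1$. For running coupling it holds because $z^{q-1}(1+\xi/\ell_0)^{|\theta|}$ is bounded. The cross terms in (21) thus have mean at most $C[z(1-z)]^{1/2}e^{p\theta\tau}$, which is integrable against $K$. Hence $u=\langle Z_q^p\rangle$ obeys

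$$u'\le a\,\mathcal B_{pq}u+C\,a\,e^{p\theta\tau}. \tag{22}$$

Let

$$w=C_1\left[1+\int_0^\tau e^{[p\theta-\Gamma(pq)]\sigma}\,d\sigma\right]. \tag{23}$$

By (16), $(wm_{pq})'-a\mathcal B_{pq}(wm_{pq})\ge w'm_{pq}$. By (19) this exceeds the last term of (22) when $C_1$ is large. The comparison principle then gives $u\le wm_{pq}$. We conclude that $\max\{\theta,q\lambda(pq)\}$ is admissible for $p$, provided the two entries differ.

Now put $\theta_p=q\max\{\lambda(q),\lambda(pq)\}$ for $p>1$, and $\theta_p=\Gamma(q)$ for $p\le1$. The shape of $\lambda$ makes $\theta_p$ nondecreasing. We claim that every $\theta>\theta_p$ is admissible for $p$, and that $\theta_p$ itself is admissible unless $p>1$ and $\lambda(pq)=\lambda(q)$. For $p\le1$ this follows from (19) and Jensen's inequality. The passage from $p'=p-\frac12$ to $p>1$ has three cases.

(a) If $\lambda(pq)<\lambda(q)$, then either $p'\le1$ or $\lambda(p'q)<\lambda(q)$. We apply the preceding step with $\theta=\Gamma(q)$.

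(b) If $\lambda(pq)>\lambda(q)$, then $\theta_{p'}<\theta_p$. We apply it with $\theta$ strictly between them.

(c) If $\lambda(pq)=\lambda(q)$, we apply it with any $\theta>\theta_p$.

This establishes (13), with the stated precision, for $p\ge1$.

For $p<1$ the upper bound is the usual fractional-moment estimate [10]. With $r$ as in (13) we have $r>1$, $Z_q^{1/q}\le Z_r^{1/r}$ and $pq/r\le1$. Therefore

$$\langle Z_q^p\rangle\le\langle Z_r\rangle^{pq/r}\le CR^{\,pq\lambda(r)} . \tag{24}$$

The matching lower bound can be deduced from the case $p\ge1$. Consider

$$h(y,p)=\ln\left\langle(Z_{y/p})^p\right\rangle ,\qquad y>p>0 . \tag{25}$$

In each nonempty event $\ln Z_y$ is convex in $y$, so its perspective $p\ln Z_{y/p}$ is jointly convex in $(y,p)$. By Hölder's inequality $h$ is jointly convex too. Along any line, therefore, $h$ lies above the extension of each of its chords. There are again three cases.

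(a) If $q<q_c$, use the line $(p'q,p')$. For $p'$ slightly above 1 we have shown that $h=p'\Gamma(q)\tau+O(1)$. Extending a chord to $p'=p$ gives $h(pq,p)\ge p\Gamma(q)\tau-O(1)$.

(b) If $pq>q_c$, use the line $(pq,p')$. For $p'$ slightly above 1 we have $\lambda(pq/p')<\lambda(pq)$, so $h=\Gamma(pq)\tau+O(1)$. Hence $h(pq,p)\ge\Gamma(pq)\tau-O(1)$.

(c) If $pq\le q_c\le q$, let $Y=(pq,p)$, $Y_0=(q_c,1)$ and $(y',p')=Y_0+\delta(Y_0-Y)$ with small $\delta>0$. Then $p'>1$, and convexity gives

$$h(Y)\ge h(Y_0)-\left[h(y',p')-h(Y_0)\right]/\delta . \tag{26}$$

We know that $h(y',p')/\tau\to y'\max\{\lambda(y'/p'),\lambda(y')\}$. Because $\lambda'(q_c)=0$, this limit is $y'\lambda(q_c)+O(\delta^2)$. Thus $\liminf h(Y)/\tau\ge pq\lambda(q_c)-O(\delta)$, and we let $\delta\to0$.

Each case matches (24), so (13) is proved. Near $p=1$ it gives $\psi_q=0$ if $q<q_c$, $\psi_q=\Gamma(pq)-p\Gamma(q)$ if $q>q_c$, and $\psi_q=O((p-1)^2)$ if $q=q_c$. Now $\Sigma_q$ is the derivative at $p=1$ of the convex function $\ln C_{p,q}$. Derivatives of convergent convex functions converge wherever the limit is differentiable, and (14) follows. For $q<q_c$ and $p$ slightly above 1, convexity also gives $0\le\Sigma_q\le\ln C_{p,q}/(p-1)=O(1)$. The proof is complete.

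We can now give the values for gluon branching with running coupling. From (3),

$$\gamma(s)=6\left[\frac1s-\frac1{s+1}+\frac1{s+2}-\frac1{s+3}-S_1(s+1)+\frac{11}{12}\right], \tag{27}$$

where $S_1$ is the harmonic sum, and $b=2/11$. Since $\gamma(2)/2=\gamma(3)/3=-21/10$, we have $2<q_c<3$. Equation (14) then gives

$$\mu_2=0,\qquad \mu_3=\frac{3083-300\pi^2}{550}\simeq0.222,\qquad \mu_4\simeq0.489, \tag{28}$$

and $\mu_q=\frac{12}{11}\ln q+O(1)$ at large $q$. The Sudakov factor of [4] uses $K=P$, which doubles the running-coupling exponents and leaves $q_c$ unchanged. When quarks are included, quark and gluon jets have the same indices, because (13) does not depend on the initial species.

For fixed coupling, (12) and (14) give

$$\mu_q=\frac{a\,[\,s\gamma'(s)-\gamma(s)\,]_+}{1-a\gamma'(s)} . \tag{29}$$

Let $s_c$ be the minimum point of $\gamma(s)/s$. Then $\mu_q>0$ exactly when $s>s_c$, that is, when

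$$0<\alpha_s<2\pi\,\frac{q-s_c}{|\gamma(s_c)|}. \tag{30}$$

For this index an onset of the kind sought in [5] therefore exists at each $q>s_c$. The chaotic phase lies on the weak-coupling side, in agreement with the trend seen there.

The normalized variance, which serves in [3] as a distance between trajectories, is here $V_q=C_{2,q}-1$. For gluons with running coupling, $\gamma(4)-2\gamma(2)=9/14$, so that $V_2\asymp(\ln Q^2)^{9/77}$. For fixed coupling the proof of (19) also covers the parton multiplicity $n=Z_0$. We obtain the power law

$$V_q\asymp\langle n\rangle^{\kappa_q},\qquad \kappa_q=\frac{\Gamma(2q)-2\Gamma(q)}{\Gamma(0)}, \tag{31}$$

whenever $\kappa_q>0$, and in particular for all $q\ge q_c$. In the $\chi$ model, by contrast, $V_q=O(1/\langle n\rangle)$.

The threshold has a simple meaning in terms of entropy. Let $H=-\sum W_\nu\ln W_\nu$, with $W_\nu=x_\nu^q/Z_q$, be the entropy within one event. Since $H=\ln Z_q-q\,\partial_q\ln Z_q$, at every energy

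$$\Sigma_q-\langle\Phi H\rangle=q\,\partial_q\ln\langle Z_q\rangle-\ln\langle Z_q\rangle . \tag{32}$$

The right side depends only on the single-particle spectrum, and is a lower bound on $\Sigma_q$. By (19) and convexity it equals $(q\Gamma'-\Gamma)\tau+o(\tau)$. Below $q_c$, $\Sigma_q$ is bounded and $\langle\Phi H\rangle$ grows linearly in $\tau$, so the moment is shared among many particles of ordinary events. Above $q_c$, $\langle\Phi H\rangle=\partial_ph(q,1)$ is bounded, because $h$ is convex and $h(q,p)-h(q,1)=O(1)$ for $p$ slightly above 1. The moment is then carried by a few particles in rare events.

The index also says how many events are needed before their average becomes reliable, in the spirit of [17]. Let $\bar\Phi$ be the mean of $\Phi$ over $\mathcal N=\lceil R^\beta\rceil$ independent events, with $\beta>0$. Then, in probability,

$$\bar\Phi\to1\quad\text{if }\beta>\mu_q,\qquad \bar\Phi\to0\quad\text{if }\beta<\mu_q . \tag{33}$$

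In the first case $\mathcal N^{1-p}C_{p,q}\to0$ for $p$ slightly above 1. Independent centered variables satisfy $\langle|\sum X_e|^p\rangle\le2\sum\langle|X_e|^p\rangle$ for $1\le p\le2$ [18], so $\langle|\bar\Phi-1|^p\rangle\le4\mathcal N^{1-p}C_{p,q}$. In the second case $\mathcal N^{1-p}C_{p,q}\to0$ for $p$ slightly below 1, and $\langle\bar\Phi^p\rangle\le\mathcal N^{1-p}C_{p,q}$ by subadditivity.

In conclusion, the entropy index of the momentum moments separates the two processes of [3] exactly. It is zero at every order in the $\chi$ model. In the QCD shower it is positive precisely when $q\Gamma'(q)>\Gamma(q)$, a condition that plays the part of a positive Lyapunov exponent. The cause is the random evolution between vertices, which the $\chi$ model lacks, and not the gauge group as such: the kernel $6z(1-z)$ inserted in (1) also has a finite $q_c$. The soft singularity is what makes $\mu_q$ unbounded in $q$, since bounded kernels give a bounded $\Gamma$.

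These results concern the probabilistic shower and chaos in the event-space sense of [3]. They do not describe the slopes fitted there over $5\le M\le20$, or the variance at a given generation. They are also asymptotic, and with running coupling $R$ is only about 6 at $Q/Q_0=10^3$ for the parameters of [3]. The identity (32) holds at any energy and can be applied to measured jets.
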